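\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Strong reducibility in factors]
{A short proof of the criterion for strong reducibility in factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strong reducibility, generalized kernel, maximal abelian subalgebra, factor}
\subjclass[2020]{Primary 46L10; Secondary 47C15}

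\begin{abstract}
Let $T$ be an operator in a separable factor such that $T^2\ne0$ and the
generalized kernel of $T$ is dense. Ma, Shi, Yang and Yang found three
conditions equivalent to the strong reducibility of $T$. We give a short proof
of their theorem, for factors of every type, using only textbook facts about
von Neumann algebras. To find an irreducible operator similar to $T$, we confine
all reducing projections to one abelian algebra and then exclude the nontrivial
ones by the identity theorem for power series. No previous existence theorem
for irreducible operators is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Strong reducibility and similarity}

Halmos \cite{Halmos} showed that every operator on a separable Hilbert space is
a norm limit of irreducible ones. Fang, Shi and Wen \cite{FSW} extended this to
separable factors, using Popa's irreducible hyperfinite subfactors \cite{Popa}
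and the single generation of properly infinite algebras \cite{Wogen}. A
similarity orbit, however, may contain no irreducible operator at all. This
phenomenon was studied by Gilfeather \cite{Gilfeather}. Fong and Jiang \cite{FJ}
determined when it occurs for normal operators, and Hsin \cite{Hsin} did so for
matrices.

We work in a \emph{separable factor} $\M$, that is, a factor on a separable
complex Hilbert space. An operator $T\in\M$ is \emph{irreducible} if $0$ and $I$
are the only projections of $\M$ that commute with it. It is \emph{strongly
reducible} if there is no invertible $X\in\M$ for which $XTX^{-1}$ is
irreducible. We write $N(T)$ and $R(T)$ for the projections onto $\ker T$ and
$\overline{\ran T}$.

\subsection{Dense generalized kernels and the main theorem}

Ma, Shi, Yang and Yang \cite{MSYY} recently settled the question for operators
$T\in\M$ with
\begin{equation}\label{equ assumption}
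  T^2\ne0\qquad\text{and}\qquad\bigvee_{n=1}^\infty N(T^n)=I.
\end{equation}
We use their notation, omitting the subscript $T$. Put
\[
  Q_0=R\bigl(TN(T^2)\bigr),\quad E=N(T)-Q_0,\quad F=I-N(T^2),\quad G=I-N(T).
\]
With rows indexed by $E,Q_0,G$ and columns indexed by $N(T),G-F,F$, we have
\begin{equation}\label{equ matrix}
  T=\begin{pmatrix}0&0&A\\0&C&D\\0&0&B\end{pmatrix},\qquad
  \begin{aligned}
    A&=ETF,& C&=Q_0T(G-F),\\
    B&=GTF,& D&=Q_0TF.
  \end{aligned}
\end{equation}
Let $\mathcal D=\{\xi\in\ran E\colon A^*\xi\in\ran B^*\}$, let $P$ be the
projection onto $\overline{\mathcal D}$, and let $Q=R(B)$. We regard
\begin{equation}\label{equ J}
  J=(B^*|_{\ran Q})^{-1}A^*\colon\mathcal D\to\ran Q
\end{equation}
as a densely defined operator from $\ran P$ to $\ran Q$, so that
$N(J)\leqslant P$ and $N(J^*)\leqslant Q$. Our purpose is to give a simpler
proof of their main result, \cite[Theorem 3.4]{MSYY}.

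\begin{customthm}{\ref{thm main}}
For an operator $T$ satisfying \eqref{equ assumption} in a separable factor
$\M$, these four conditions are equivalent:
\begin{enumerate}
\item[$(1)$] $T$ is strongly reducible;
\item[$(2)$] $R(A+YB)<E$ for all $Y\in E\M G$;
\item[$(3)$] there are a relatively compact $K\in G\M E$ and a finite
  $L\in G\M F$ with $B=KA+L$ and $R(L)\prec E-R(A)$;
\item[$(4)$] $N(J^*)\prec N(J)$, and all the projections
  $\chi_{(0,c]}(|J|)$, $c>0$, are finite.
\end{enumerate}
\end{customthm}

\subsection{The method and its relation to earlier work}

The main difficulty is to construct an irreducible operator similar to $T$ when
$(2)$ fails. In \cite[Lemma 2.8]{MSYY}, the projection $Q_0$ is cut into
countably many pieces. These are linked by partial isometries, the compressions
to the pieces are made nonscalar where possible, and an irreducible pair is
placed on each piece. The last step quotes a theorem from an earlier paper,
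which completes a prescribed nonscalar positive operator in a separable factor
to a self-adjoint pair with trivial relative commutant.

We need neither this assembly nor the quoted theorem. It is enough to make the
relative commutant of $W^*(A,B,C)$ \emph{abelian}, and one application of the
functional calculus does this. The entry $D$ can still be changed to $D+KB$ by a
similarity. We let $K$ be a power series in $t$ with a dense sequence of
coefficients. For all but countably many $t$, a reducing projection must commute
with every coefficient of the resulting series (Lemma~\ref{lem generic}). In a
factor this forces the projection to be trivial.

The remaining implications also become shorter. For $(2)\Rightarrow(1)$ we write
down a common null vector of $XTX^{-1}$ and its adjoint, so the transformation
law of \cite[Lemma 2.6]{MSYY} is not needed. Conditions $(2)$--$(4)$ are treated
in a single cycle. Its last step uses only bounded operators and replaces the
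two separate proofs of $(3)\Rightarrow(4)$ and $(4)\Rightarrow(2)$ in
\cite{MSYY}.

Several ideas are retained from \cite{MSYY}, and are proved here in the form we
use. They are the similarities $I+Y$ and $I+K$, the observation that a reducing
projection is determined by its part under $Q_0$, dyadic rescaling, and the
choice of a parameter outside a countable set (made there for quadratic
polynomials). Our proof of $(2)\Rightarrow(4)$ merges two cases of
\cite[Proposition 3.2]{MSYY}, and $(4)\Rightarrow(3)$ follows
\cite[Corollary 3.3]{MSYY}. The count in $(3)\Rightarrow(2)$ is a form of the
classical argument for stability of the Fredholm index; compare \cite{Breuer}
and \cite[Proposition 3.2]{MSYY}.

Section~\ref{sec prelim} lists the standard facts we use and proves
$(1)\Leftrightarrow(2)$. Section~\ref{sec SR} adds conditions $(3)$ and $(4)$.

\section{Preliminaries and the range condition}\label{sec prelim}

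\subsection{Factors}

Besides the spectral theorem and the polar decomposition, we use the following
facts; see \cite[Chapters 5, 6, 8 and 9]{KR} and \cite[Theorem 7.12]{RR}.

\begin{enumerate}
\item[(F1)] If $X,Y\in\M$ and $X\M Y=\{0\}$, then $X=0$ or $Y=0$.
\item[(F2)] An abelian von Neumann algebra on a separable Hilbert space has a
self-adjoint generator. It is $*$-isomorphic to $L^\infty(\mu)$ for a
probability measure $\mu$ with $L^1(\mu)$ separable.
\item[(F3)] The projections of $\M$ carry a countably additive dimension
function $d$ with values in $[0,\infty]$. We have $p\precsim q$ exactly when
$d(p)\leqslant d(q)$, and $p\prec q$ exactly when $d(p)<d(q)$. A projection $p$
is finite exactly when $d(p)<\infty$. (In type $\mathrm{III}$, $d(p)=\infty$ for
all $p\ne0$.)
\end{enumerate}

Put $\rk X=d(R(X))$. As $R(X)\sim R(X^*)$ and $d(p\vee q)\leqslant d(p)+d(q)$,
\[
  \rk(XY)\leqslant\min\{\rk X,\rk Y\},\qquad \rk(X+Y)\leqslant\rk X+\rk Y.
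\]
An operator $X\in\M$ is \emph{finite} if $\rk X<\infty$, and \emph{relatively
compact} if it is a norm limit of finite operators. If $Z$ is relatively
compact, then $e=\chi_{(1/2,\infty)}(|Z|)$ is finite. Indeed, a finite operator
$X$ with $\|Z-X\|<1/2$ is injective on $\ran e$, so $d(e)=\rk(Xe)<\infty$.

\subsection{Matrix representation}

From now on $T$ satisfies \eqref{equ assumption}. Since $T$ maps $\ker T^2$ onto
a dense subspace of $\ran Q_0\subseteq\ker T$,
\[
  A=ET,\qquad B=GT,\qquad C=T(I-F),\qquad R(C)=Q_0.
\]
Moreover, $T$ is injective on $\ran G$, $\ker B=\ker T^2$, and $TG=T$. Hence
\begin{equation}\label{equ basic}
  R(C^*)=G-F,\qquad R(B^*)=F\ne0,\qquad B^n=GT^n\quad(n\geqslant1).
\end{equation}

\begin{lemma}\label{lem similarity}
Let $Y\in E\M G$ and $K\in Q_0\M G$, and let $V$ be invertible in $Q_0\M Q_0$.
Then $T$ is similar in $\M$ to
\[
  S=\begin{pmatrix}0&0&A+YB\\0&VC&VD+KB\\0&0&B\end{pmatrix}.
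\]
The operator $S$ satisfies \eqref{equ assumption} and has the same projections
$E,F,G,Q_0$ as $T$, so this matrix is its representation \eqref{equ matrix}.
\end{lemma}

\begin{proof}
The operator $X=E+V+G+Y+K$ is triangular with respect to $I=E+Q_0+G$ and has
invertible diagonal entries, so it is invertible. As $TX=T$, we have
$XTX^{-1}=XT=S$ and $S^n=XT^n$. Thus $\ker S^n=\ker T^n$ for $n\geqslant1$, and
the closure of $S(\ker S^2)$ is $X\ran Q_0=\ran Q_0$.
\end{proof}

\subsection{Reducing projections in an abelian algebra}

The first two lemmas produce an abelian relative commutant.

\begin{lemma}\label{lem masa}
Let $a$ be an injective positive operator in a von Neumann algebra $\mathcal N$
on a separable Hilbert space. For some invertible $V\in\mathcal N$, the operator
$Va^2V^*$ generates a maximal abelian von Neumann subalgebra of $\mathcal N$.
\end{lemma}

\begin{proof}
Take a maximal abelian von Neumann subalgebra $\mathcal C\cong L^\infty(\mu)$
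containing $a$, and a self-adjoint generator $z$ of $\mathcal C$ with spectrum
in $[1,2)$. Define $m\colon(0,\infty)\to[1,2)$ by $m(2^ks)=s$ for
$k\in\mathbb Z$ and $s\in[1,2)$. Then $V=z\,m(a)^{-1}\in\mathcal C$ is positive
and invertible. The values of $a/m(a)$ are powers of $2$, so $m(Va)=z$. Hence
the positive operator $Va$ generates $\mathcal C$, and so does its square
$Va^2V^*$.
\end{proof}

\begin{lemma}\label{lem abelian}
Assume that $R(A)=E$ and that $CC^*$ generates a maximal abelian von Neumann
subalgebra of $Q_0\M Q_0$. Then $\A=W^*(A,B,C)'\cap\M$ is abelian, and
$pQ_0\ne0$ for every nonzero projection $p\in\A$.
\end{lemma}

\begin{proof}
The algebra $\A$ commutes with $Q_0=R(C)$ and $F=R(B^*)$. Let $p\in\A$ be a
projection with $pQ_0=0$. Then $Cp=pC=0$, so $p(G-F)=0$ by \eqref{equ basic}.
The subspace $\ran(pF)$ is invariant under $B$ and orthogonal to $\ker B$, so
every power of $B$ is injective on it. For $\xi\in\ker T^n$ we have
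$B^npF\xi=pFGT^n\xi=0$, and hence $pF\xi=0$. Thus $pF=0$ by
\eqref{equ assumption}. Finally, $pA=Ap=AFp=0$ gives $pE=0$. Therefore
$p=p(E+Q_0+G)=0$.

The map $x\mapsto xQ_0$ is a $*$-homomorphism from $\A$ into the abelian algebra
$\{CC^*\}'\cap Q_0\M Q_0$. It is injective, because $xQ_0=0$ implies
$R(x^*)Q_0=0$. So $\A$ is abelian.
\end{proof}

The next lemma is the reason that an abelian algebra suffices.

\begin{lemma}\label{lem generic}
Let $\A$ be an abelian von Neumann algebra on a separable Hilbert space, let
$(Z_n)_{n\geqslant0}$ be a bounded sequence of operators on that space, and put
$Z(t)=\sum_{n\geqslant0}t^nZ_n$. For all but countably many $t\in(0,1)$, each
projection of $\A$ that commutes with $Z(t)$ commutes with every $Z_n$.
\end{lemma}

\begin{proof}
Suppose that, for uncountably many $t$, some projection
$p_t\in\A\cong L^\infty(\mu)$ commutes with $Z(t)$ but not with every $Z_n$. The
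pairs $(t,p_t)$ form an uncountable subset of the separable metric space
$(0,1)\times L^1(\mu)$, so one of them, say $(s,p_s)$, is not isolated in this
subset. Choose distinct $t_k\to s$ with $p_{t_k}\to p_s$ in $L^1(\mu)$. After
passing to a subsequence, the convergence holds almost everywhere. Since these
functions take only the values $0$ and $1$,
\[
  e_j:=\bigwedge_{k\geqslant j}p_{t_k}\nearrow p_s,\qquad
  f_j:=\bigwedge_{k\geqslant j}(I-p_{t_k})\nearrow I-p_s.
\]
The functions $e_jZ(t)f_j$ and $f_jZ(t)e_j$ are analytic in the unit disc and
vanish at $t_k$ for all $k\geqslant j$. By the identity theorem,
$e_jZ_nf_j=f_jZ_ne_j=0$ for all $n$. Taking strong limits as $j\to\infty$, we
find that $p_s$ commutes with every $Z_n$, a contradiction.
\end{proof}

\begin{remark}
The existence of irreducible operators in $\M$ is an immediate consequence. Let
$z=z^*$ generate a maximal abelian subalgebra $\A$ of $\M$, and let $(Z_n)$ be
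weak-operator dense among the self-adjoint contractions of $\M$. Then $z+iZ(t)$
is irreducible for all but countably many $t\in(0,1)$.
\end{remark}

\subsection{The range condition}

\begin{proposition}\label{prop range}
The operator $T$ is strongly reducible if and only if $R(A+YB)<E$ for all
$Y\in E\M G$.
\end{proposition}

\begin{proof}
Suppose that $R(A+YB)=E$ for some $Y\in E\M G$. Choose $V$ by applying
Lemma~\ref{lem masa} to $a=(CC^*)^{1/2}$ in $Q_0\M Q_0$. By
Lemma~\ref{lem similarity} with this $Y$, this $V$ and $K=0$, we may assume that
$T$ satisfies the hypotheses of Lemma~\ref{lem abelian}. Let $\A$ be the abelian
algebra defined there. Take a weak-operator dense sequence $(K_n)_{n\geqslant1}$
in the unit ball of $Q_0\M G$, and put
\[
  S_t=T+\sum_{n=1}^\infty t^nK_nB\qquad(0<t<1).
\]
By Lemma~\ref{lem similarity}, $S_t$ is similar to $T$ and has the same entries
$A,B,C$ in its representation \eqref{equ matrix}. These entries therefore belong
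to $W^*(S_t)$, and every projection of $\M$ commuting with $S_t$ lies in $\A$.

Fix $t$ outside the exceptional set of Lemma~\ref{lem generic}, and let $p\in\M$
be a projection commuting with $S_t$. Since $B\ne0$, we can arrange that
$Bp\ne0$ by exchanging $p$ and $I-p$. Now $p$ commutes with every $K_nB$, hence
with all of $Q_0\M GB=Q_0\M B$. Thus
\[
  (I-p)Q_0\,\M\,Bp=\{0\}.
\]
By (F1), $(I-p)Q_0=0$, and Lemma~\ref{lem abelian} gives $p=I$. So $S_t$ is
irreducible, and $T$ is not strongly reducible.

Conversely, assume the range condition and let $S=XTX^{-1}$ with $X\in\M$
invertible. Put $H=X^*X$ and $N=N(T)$. Let $H_0$ be the inverse of $NHN$ in
$N\M N$, and put $Y=EH_0HG$. There is a nonzero $\xi\in\ran E$ with
$(A+YB)^*\xi=0$. The nonzero vector $\eta=H_0\xi\in\ker T$ satisfies
\[
  H\eta=NH\eta+GH\eta=\xi+Y^*\xi,\qquad T^*H\eta=A^*\xi+B^*Y^*\xi=0.
\]
Hence both $S$ and $S^*$ annihilate $X\eta$. The projection $N(S)\wedge N(S^*)$
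is therefore nonzero. It commutes with $S$, and it differs from $I$ because
$S\ne0$. So $S$ is reducible.
\end{proof}

\section{Strongly reducible operators}\label{sec SR}

The graph of the operator $J$ in \eqref{equ J} is
\begin{equation}\label{equ graph}
  \{(\xi,\eta)\in\ran E\oplus\ran Q\colon A^*\xi=B^*\eta\}.
\end{equation}
It is closed and invariant under $u\oplus u$ for each unitary $u\in\M'$. So $J$
has a polar decomposition $J=U|J|$, and $\M$ contains $P$, $U$ and the spectral
projections of $|J|$. Also $N(J)=E-R(A)$. For $c>0$, put
\[
  h_c=\chi_{(0,c]}(|J|),\qquad p_c=N(J)+h_c,\qquad q_c=N(J^*)+Uh_cU^*.
\]
Then $Jp_c$ is a bounded operator in $Q\M P$, and $U(P-p_c)U^*=Q-q_c$. In
particular, $J$ maps $\mathcal D\cap\ran(P-p_c)$ injectively into
$\ran(Q-q_c)$.

\begin{theorem}\label{thm main}
For an operator $T$ satisfying \eqref{equ assumption} in a separable factor
$\M$, these four conditions are equivalent:
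\begin{enumerate}
\item[$(1)$] $T$ is strongly reducible;
\item[$(2)$] $R(A+YB)<E$ for all $Y\in E\M G$;
\item[$(3)$] there are a relatively compact $K\in G\M E$ and a finite
  $L\in G\M F$ with $B=KA+L$ and $R(L)\prec E-R(A)$;
\item[$(4)$] $N(J^*)\prec N(J)$, and all the projections
  $\chi_{(0,c]}(|J|)$, $c>0$, are finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop range} is the equivalence of $(1)$ and $(2)$.

$(2)\Rightarrow(4)$.
Fix $c>0$. Suppose that some $W\in\M$ has $W^*W=p_c$ and $WW^*\leqslant q_c$.
Condition $(2)$ for $Y=(W-Jp_c)^*$ gives a nonzero $\xi\in\ran E$ with
$A^*\xi=-B^*Y^*\xi$. By \eqref{equ graph}, $\xi\in\mathcal D$ and
\[
  0=J\xi+Y^*\xi=J(P-p_c)\xi+W\xi.
\]
The last two terms are orthogonal, so both vanish. Then $(P-p_c)\xi=0$ and
$p_c\xi=0$, contrary to $\xi\ne0$. No such $W$ exists, and (F3) yields
\[
  d(N(J^*))+d(h_c)=d(q_c)<d(p_c)=d(N(J))+d(h_c).
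\]
This strict inequality forces both $d(h_c)<\infty$ and $d(N(J^*))<d(N(J))$.

$(4)\Rightarrow(3)$.
The finite projections $h_c$ decrease to $0$ as $c\to0$, so $d(h_c)\to0$. Fix
$c>0$ with $d(q_c)<d(N(J))$. Put $K=Ug(|J|)\in G\M E$, where $g(s)=1/s$ for
$s>c$ and $g(s)=0$ otherwise. Since $\|K-Kh_n\|\leqslant1/n$ for
$n\geqslant1$, the operator $K$ is relatively compact. We have
$\ran K^*\subseteq\mathcal D$ and $JK^*=Q-q_c$, so \eqref{equ graph} gives
$A^*K^*=B^*(Q-q_c)$. Hence $B=KA+L$ with $L=q_cB\in G\M F$. Finally,
\[
  \rk L\leqslant d(q_c)<d(N(J))=d(E-R(A)),
\]
so $L$ is finite and $R(L)\prec E-R(A)$.

$(3)\Rightarrow(2)$.
Let $Y\in E\M G$ and $f=E-R(A)$. The operator $Z=YKR(A)\in E\M E$ is relatively
compact, so $e=\chi_{(1/2,\infty)}(|Z|)$ is a finite subprojection of $R(A)$. As
$\|Z(E-e)\|\leqslant1/2$, the operator $W=E+Z(E-e)$ has an inverse $W^{-1}$ in
$E\M E$. Write
\[
  A+YB=(E+Z)A+YL=W(E-e)A+(E+Z)eA+YL.
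\]
Multiplication on the left by $(e+f)W^{-1}$ removes the term $W(E-e)A$, because
$(e+f)(E-e)A=fA=0$. Therefore
\[
  \rk\bigl((e+f)W^{-1}(A+YB)\bigr)\leqslant d(e)+\rk L<d(e)+d(f)=d(e+f).
\]
If $R(A+YB)$ were equal to $E$, the operator on the left would have range
projection $e+f$. Hence $R(A+YB)<E$.
\end{proof}

\end{document}
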